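\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\setlist[enumerate]{label={\upshape(\roman*)}}
\usepackage[colorlinks=true, citecolor=red, linkcolor=blue, urlcolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\re}{Re}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\TC}{\mathcal{C}_1}
\newcommand{\HS}{\mathcal{C}_2}
\newcommand{\J}{\mathcal{J}}
\newcommand{\ess}{\sigma_{\mathrm{ess}}}

\begin{document}

\title[A commutator identity and diagonals of normal operators]{A commutator identity for \\ finite spectrum normal operators \\ and the theorems of Arveson and Loreaux}
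\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Essential codimension, diagonals of normal operators, intertwining operators}
\subjclass[2020]{Primary 47B15, 47A53; Secondary 47B10.}

\begin{abstract}
  Arveson found an arithmetic constraint on the diagonals of certain normal operators with finite spectrum.
  Loreaux extended it to every finite spectrum normal operator that can be diagonalized by a Hilbert--Schmidt perturbation of the identity, and he expressed the integers involved as essential codimensions.

  We deduce Loreaux's theorem from one commutator identity, applied to an operator that intertwines the two families of spectral projections.
  The essential codimensions are read off from the kernel and cokernel of this operator, so nothing about them is needed beyond their definition.
  Arveson's theorem follows without the construction of a diagonalizing unitary.
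\end{abstract}

\maketitle

\section{Introduction}

Fix an orthonormal basis $\{e_n\}_{n=1}^{\infty}$ of a complex Hilbert space $\Hil$.
The \emph{diagonal} of $A \in B(\Hil)$ is the sequence $d_n = \langle Ae_n,e_n\rangle$, and we write $E(A)$ for the diagonal operator $\diag(d_n)$.
We say that a unitary $U$ \emph{diagonalizes} $A$ if $UAU^*$ is diagonal in this basis.
The trace class and the Hilbert--Schmidt class are denoted by $\TC$ and $\HS$.

Kadison \cite[Theorem~15]{Kad02} discovered that when the diagonal of a projection differs summably from a sequence of zeros and ones, the sum of the differences is an integer.
Other proofs were given in \cite{Arv07,KNZ09,Arg15}, and Kaftal and Loreaux \cite{KL17} interpreted the integer as an essential codimension $[P:Q]$ (see Definition~\ref{def:codim}).
Arveson \cite[Theorem~4]{Arv07} carried the phenomenon over to normal operators, with the following group in place of $\mathbb{Z}$.

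\begin{definition}
  For a finite set $X \subseteq \mathbb{C}$, put
  \begin{equation*}
    K_X := \Big\{ \sum_{\lambda \in X} c_\lambda \lambda \ \Big|\ c_\lambda \in \mathbb{Z},\ \sum_{\lambda \in X} c_\lambda = 0 \Big\}.
  \end{equation*}
\end{definition}

\begin{theorem}[Arveson]
  \label{thm:arveson}
  Let $X$ be the vertex set of a convex polygon, and let $N$ be a normal operator with $\sigma(N) = \ess(N) = X$ and diagonal $(d_n)$.
  If $x_n \in X$ and $\sum_n |d_n - x_n| < \infty$, then $\sum_n (d_n - x_n) \in K_X$.
\end{theorem}

Loreaux removed the conditions on the position and multiplicity of the eigenvalues and identified the coefficients $c_\lambda$.
His main result \cite[Theorem~4.3]{Lor19} is the subject of this paper.

\begin{theorem}[Loreaux]
  \label{thm:loreaux}
  Suppose that a normal operator $N$ with finite spectrum is diagonalized by a unitary $U \in I + \HS$.
  Then some diagonal operator $N'$ satisfies
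  \begin{equation}
    \label{eq:admissible}
    \sigma(N') \subseteq \sigma(N) \quad\text{and}\quad E(N-N') \in \TC.
  \end{equation}
  For every such $N'$, the spectral projections $P_\lambda$ of $N$ and $Q_\lambda$ of $N'$ satisfy $P_\lambda - Q_\lambda \in \HS$ for all $\lambda \in \sigma(N)$, and
  \begin{equation*}
    \Tr E(N-N') = \sum_{\lambda \in \sigma(N)} [P_\lambda : Q_\lambda]\,\lambda \in K_{\sigma(N)}.
  \end{equation*}
\end{theorem}

We know of two earlier routes to this formula.
Loreaux proves that $E(N - UNU^*)$ has trace zero, computes the trace of the finite rank operator $UNU^* - N'$, and then transfers the result to $N$.
This uses three theorems on essential codimension: a trace formula, its vanishing for projections conjugate under $I + \HS$, and the rule $[P:Q] = [P:R] + [R:Q]$.
To recover Theorem~\ref{thm:arveson} he must also construct $U$, by two inductions on families of projections.
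The other route is Arveson's, which treats the pairs $P_\lambda, Q_\lambda$ one at a time.
It rests on a trace formula for two projections, proved by polar decomposition in \cite[Theorem~3]{Arv07} and by reduction to generic position in \cite[Proposition~2.8]{KL17}.

Our proof needs none of these results.
The operator $T = \sum_\lambda P_\lambda Q_\lambda$ satisfies $NT = TN'$, and its kernel and cokernel consist of the spaces whose dimensions define the integers $[P_\lambda : Q_\lambda]$ (Lemma~\ref{lem:intertwiner}).
Multiplying $NT = TN'$ by the generalized inverse of $T$ gives
\begin{equation*}
  N - N' = (N \text{ on } \ker T^*) - (N' \text{ on } \ker T) + (\text{a commutator}),
\end{equation*}
and the diagonal of the commutator sums to zero (Proposition~\ref{prop:trace}).
Theorem~\ref{thm:loreaux} follows at the start of Section~\ref{sec:revisited}.
We use two textbook facts:
\begin{enumerate}[label=(\Alph*)]
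\item\label{fact:riesz} If $K$ is compact, then $I+K$ has closed range, and its kernel and cokernel are finite dimensional.
\item\label{fact:trace} If $A,B \in \HS$, then $[A,B] := AB - BA$ is trace-class with trace zero. If $C \in \TC$, then $E(C) \in \TC$ and $\Tr E(C) = \Tr C$.
\end{enumerate}
The rest of Section~\ref{sec:revisited} derives Arveson's theorem.
Section~\ref{sec:restricted}, on which nothing earlier depends, uses the same operator $T$ to reprove Loreaux's two criteria for the existence of $U$.

The ingredients have a history.
Sums such as $T$ are classical in perturbation theory \cite{Kat66,Kat67}, and Chiumiento and Massey \cite{CM22} use them in the study of restricted diagonalization.
Proposition~\ref{prop:trace} is a variant of the parametrix formula for the index due to Calder\'on (see \cite[Proposition~19.1.14]{Hor85}), weighted as a Lefschetz number is in \cite{AB67}.
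Its unitary case is Loreaux's trace invariance theorem \cite[Theorem~3.8]{Lor19}.
The simplification comes from allowing the intertwiner to have a kernel, so that one computation yields both the trace and the integers.

\section{Essential codimension}

Essential codimension goes back to Brown, Douglas and Fillmore \cite[Remark~4.9]{BDF73}.
We take the definition in its Fredholm index form, as in \cite[Definition~2.1]{Lor19}; see also \cite{ASS94}.

\begin{definition}
  \label{def:codim}
  If $P,Q$ are projections and $P-Q$ is compact, then
  \begin{equation*}
    [P:Q] := \ind(QP : P\Hil \to Q\Hil) = \dim(P\Hil \cap \ker Q) - \dim(Q\Hil \cap \ker P).
  \end{equation*}
\end{definition}

For two finite spectrum normal operators, a single operator records all of these intersections.
The spectral projection at a point outside the spectrum is understood to be zero.

\begin{lemma}
  \label{lem:intertwiner}
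  Let $N, N'$ be normal operators with spectra in a finite set $\Lambda$ and with spectral projections $P_\lambda, Q_\lambda$.
  Put $T := \sum_{\lambda \in \Lambda} P_\lambda Q_\lambda$.
  Then $NT = TN'$ and
  \begin{equation}
    \label{eq:kernels}
    \ker T^* = \bigoplus_{\lambda \in \Lambda} (P_\lambda\Hil \cap \ker Q_\lambda),
    \qquad
    \ker T = \bigoplus_{\lambda \in \Lambda} (Q_\lambda\Hil \cap \ker P_\lambda).
  \end{equation}
  If $N - N' \in \HS$, then $T - I \in \HS$ and $P_\lambda - Q_\lambda \in \HS$ for every $\lambda$.
\end{lemma}

\begin{proof}
  We have $P_\lambda T = P_\lambda Q_\lambda = TQ_\lambda$.
  Hence $NT = TN'$, and $T$ is the direct sum of the maps $P_\lambda : Q_\lambda\Hil \to P_\lambda\Hil$.
  Their adjoints are the maps $Q_\lambda : P_\lambda\Hil \to Q_\lambda\Hil$, so \eqref{eq:kernels} holds.
  The last assertion follows from
  \begin{gather*}
    I - T = \sum_{\lambda \ne \mu} P_\lambda Q_\mu = \sum_{\lambda \ne \mu} \frac{P_\lambda (N-N') Q_\mu}{\lambda - \mu}, \\
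    P_\lambda - Q_\lambda = P_\lambda(I-T) - (I-T)Q_\lambda. \qedhere
  \end{gather*}
\end{proof}

\section{A commutator identity}

The next proposition assumes neither that $A$ is normal nor that its spectrum is finite.

\begin{proposition}
  \label{prop:trace}
  Suppose $AT = TD$, where $A$ is bounded, $D$ is diagonal and $T \in I + \HS$.
  Let $F$ and $G$ be the projections onto $\ker T^*$ and $\ker T$.
  Then $F$ and $G$ have finite rank, $E(A-D) \in \TC$, and
  \begin{equation*}
    \Tr E(A-D) = \Tr(AF) - \Tr(DG).
  \end{equation*}
\end{proposition}

\begin{proof}
  By \ref{fact:riesz}, $F$ and $G$ have finite rank and $T$ maps $(\ker T)^\perp$ isomorphically onto $(\ker T^*)^\perp$.
  Let $S$ be the inverse of this map, extended by zero on $\ker T^*$, so that
  \begin{equation*}
    TS = I - F \quad\text{and}\quad ST = I - G.
  \end{equation*}
  Write $T = I + K$ and $S = I + L$.
  Then $K \in \HS$ and $L = -G - SK \in \HS$.
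  Subtracting $D(I-G) = DST$ from $A(I-F) = TDS$, and noting that $[T,DS] = [K,DS]$, we obtain
  \begin{equation}
    \label{eq:identity}
    A - D = AF - DG + [K,D] + [K,DL].
  \end{equation}
  The commutator $[K,D]$ has zero diagonal because $D$ is diagonal.
  The commutator $[K,DL]$ is trace-class with trace zero by \ref{fact:trace}.
  Now apply $E$ and take the trace.
\end{proof}

\begin{remark}
  The proof also works when $D$ is the sum of a diagonal operator and some $J \in \HS$, since the extra term $[K,J]$ is again covered by \ref{fact:trace}.
  By Voiculescu's theorem \cite{Voi79}, every normal operator has this form in a suitable basis.
  Taking $T$ unitary therefore gives all of \cite[Theorem~3.8]{Lor19}.
\end{remark}

\section{The theorems of Loreaux and Arveson revisited}
\label{sec:revisited}

Combining the two preceding results gives the trace formula in a form that does not mention a unitary.

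\begin{theorem}
  \label{thm:formula}
  Let $N$ be normal and $N'$ diagonal, with spectra in a finite set $\Lambda$ and with spectral projections $P_\lambda, Q_\lambda$.
  If $N - N' \in \HS$, then $P_\lambda - Q_\lambda \in \HS$ for every $\lambda$, $E(N-N') \in \TC$, and
  \begin{equation*}
    \Tr E(N-N') = \sum_{\lambda \in \Lambda} [P_\lambda : Q_\lambda]\,\lambda,
    \qquad
    \sum_{\lambda \in \Lambda} [P_\lambda : Q_\lambda] = 0.
  \end{equation*}
\end{theorem}

\begin{proof}
  By Lemma~\ref{lem:intertwiner}, $P_\lambda - Q_\lambda \in \HS$ and Proposition~\ref{prop:trace} applies with $A = N$, $D = N'$ and $T = \sum_\lambda P_\lambda Q_\lambda$.
  In \eqref{eq:kernels}, $N$ acts as $\lambda$ on the $\lambda$th summand of $\ker T^*$, and $N'$ acts as $\lambda$ on the $\lambda$th summand of $\ker T$.
  So $\Tr(NF) - \Tr(N'G) = \sum_\lambda [P_\lambda : Q_\lambda]\lambda$ by Definition~\ref{def:codim}.
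  The same $T$ with $A = D = I$ gives $0 = \Tr F - \Tr G = \sum_\lambda [P_\lambda : Q_\lambda]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:loreaux}]
  Let $D := UNU^*$.
  Since $NU^* = U^*D$, Proposition~\ref{prop:trace} shows that $D$ satisfies \eqref{eq:admissible}.
  If $N'$ is any diagonal operator satisfying \eqref{eq:admissible}, then $D - N' = E(N-N') - E(N-D) \in \TC$.
  Also $N - D = [N, U-I]\,U^* \in \HS$.
  Thus $N - N' \in \HS$, and Theorem~\ref{thm:formula} applies with $\Lambda = \sigma(N)$.
\end{proof}

Arveson's hypothesis leads just as directly to $N - N' \in \HS$.
The argument is his supporting line estimate \cite[Lemma~1]{Arv07}; compare \cite[Lemma~4.1]{Lor19}.

\begin{lemma}
  \label{lem:vertex}
  Let $N$ be normal with finite spectrum and diagonal $(d_n)$, and let $X$ be the vertex set of the convex hull of $\ess(N)$.
  If $x_n \in X$ and $\sum_n |d_n - x_n| < \infty$, then $N - \diag(x_n) \in \HS$.
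\end{lemma}

\begin{proof}
  Each $\mu \in X$ lies on a supporting line that meets the convex hull only at $\mu$.
  After scaling, this provides $\alpha_\mu \in \mathbb{C}$ with
  \begin{equation*}
    |\lambda - \mu|^2 \le \re\big(\alpha_\mu(\lambda - \mu)\big) \qquad (\lambda \in \ess(N)).
  \end{equation*}
  Choose $C \ge \max_\mu |\alpha_\mu|$ so large that these inequalities hold at the remaining points $\lambda \in \sigma(N)$ once $C$ is added on the right.
  The spectral projection $R$ belonging to those points has finite rank.
  Take $\mu = x_n$, multiply by $\|P_\lambda e_n\|^2$ and sum over $\lambda \in \sigma(N)$ to get
  \begin{equation*}
    \|(N - x_n)e_n\|^2 \le C\,|d_n - x_n| + C\,\|Re_n\|^2.
  \end{equation*}
  The right side is summable in $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:arveson}]
  By Lemma~\ref{lem:vertex}, Theorem~\ref{thm:formula} applies to $N' = \diag(x_n)$ with $\Lambda = X$.
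  Hence $\sum_n (d_n - x_n) = \Tr E(N-N') \in K_X$.
\end{proof}

\begin{remark}
  If $P$ is a projection with diagonal $(d_n)$ and $x_n \in \{0,1\}$, then $\|(P - x_n)e_n\|^2 = |d_n - x_n|$.
  When these numbers are summable, Theorem~\ref{thm:formula} with $\Lambda = \{0,1\}$ gives $\sum_n (d_n - x_n) = [P : \diag(x_n)]$.
  So Kadison's integer and its identification in \cite{KL17} are consequences of \eqref{eq:identity} as well.
\end{remark}

\section{Restricted diagonalization}
\label{sec:restricted}

Diagonalization by a unitary in $I + \J$, for a proper two-sided ideal $\J$ of $B(\Hil)$, is called \emph{restricted diagonalization} \cite{BPW16}.
Recall that such an ideal is selfadjoint, contains the finite rank operators, and consists of compact operators.
Loreaux obtains the criterion below by adjusting essential codimensions and conjugating the spectral projections in succession.
We instead alter finitely many columns of $T$, in the manner of the classical stability theorems for bases (compare \cite{Kat67}), and take one polar decomposition.

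\begin{theorem}[{\cite[Theorem~3.4]{Lor19}}]
  \label{thm:restricted}
  Let $N$ be normal with finite spectrum and spectral projections $P_\lambda$.
  Some unitary in $I + \J$ diagonalizes $N$ if and only if there are diagonal projections $Q_\lambda$ with $P_\lambda - Q_\lambda \in \J$ for all $\lambda \in \sigma(N)$.
\end{theorem}

\begin{proof}
  ($\Rightarrow$)
  If $U$ is such a unitary, take $Q_\lambda = UP_\lambda U^*$.

  ($\Leftarrow$)
  Put $T := \sum_\lambda P_\lambda Q_\lambda = I + K$, so that $K = \sum_\lambda P_\lambda(Q_\lambda - P_\lambda) \in \J$.
  The diagonal operator $\sum_\lambda Q_\lambda - I$ is compact and has integer entries.
  Hence for all large $n$ exactly one $Q_\lambda$ fixes $e_n$, and then $Te_n \in P_\lambda\Hil$.
  Choose $m$ so large that this holds for $n > m$ and that $\|KZ\| < 1$, where $Z$ is the projection onto the closed span of $\{e_n\}_{n > m}$.

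  The invertible operator $I + KZ$ agrees with $T$ on $Z\Hil$, so $T$ maps $Z\Hil$ isomorphically onto a closed subspace $\mathcal{M}$ of codimension $m$.
  This subspace is spanned by eigenvectors of the normal operator $N$, and so it reduces $N$.
  Thus $\mathcal{M}^\perp$ has a basis $g_1,\dots,g_m$ of eigenvectors.
  Define $We_n := g_n$ for $n \le m$ and $We_n := Te_n$ for $n > m$.
  Then $W$ is invertible and lies in $I + \J$.

  Every $We_n$ is an eigenvector of $N$, so $NW = WD$ and $N^*W = WD^*$ for some diagonal $D$.
  It follows that $W^*WD = W^*NW = DW^*W$.
  Therefore $|W|$ commutes with $D$, and the unitary $V := W|W|^{-1}$ satisfies $V^*NV = D$.
  Finally, $|W| - I = (W^*W - I)(|W| + I)^{-1} \in \J$, whence $V - I = (W - |W|)|W|^{-1} \in \J$.
\end{proof}

The description of Arveson's summability condition in terms of restricted diagonalization now follows.

\begin{corollary}[{\cite[Theorem~4.2]{Lor19}}]
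  With $N$, $(d_n)$ and $X$ as in Lemma~\ref{lem:vertex}, the following are equivalent:
  \begin{enumerate}
  \item\label{item:summable} $\sum_n \dist(d_n, X) < \infty$;
  \item\label{item:restricted} $\ess(N) = X$, and some unitary in $I + \HS$ diagonalizes $N$.
  \end{enumerate}
\end{corollary}

\begin{proof}
  \ref{item:summable} $\Rightarrow$ \ref{item:restricted}.
  Let $x_n$ be a point of $X$ nearest to $d_n$, and let $Q_\lambda$ be the spectral projections of $\diag(x_n)$.
  Lemmas~\ref{lem:vertex} and~\ref{lem:intertwiner} give $P_\lambda - Q_\lambda \in \HS$ for all $\lambda \in \sigma(N)$, so Theorem~\ref{thm:restricted} supplies the unitary.
  For $\lambda \notin X$ we have $Q_\lambda = 0$, so $P_\lambda$ has finite rank.
  Hence $\ess(N) = X$.

  \ref{item:restricted} $\Rightarrow$ \ref{item:summable}.
  If $UNU^* = \diag(y_n)$ with $U \in I + \HS$ unitary, then $\sum_n |d_n - y_n| < \infty$ by Proposition~\ref{prop:trace}.
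  All but finitely many $y_n$ lie in $\ess(N) = X$.
\end{proof}

\end{document}
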